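\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{claim}{Claim}[thm]
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand\C{{\mathbf C}}
\newcommand\E{{\mathbf E}}
\renewcommand\P{{\mathbf P}}
\newcommand\Oc{{\mathcal O}}
\newcommand\Hc{{\mathcal H}}
\newcommand\Sc{{\mathcal S}}
\newcommand\Ac{{\mathcal A}}
\newcommand\Ec{{\mathcal E}}
\newcommand\muh{{\widehat\mu}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\tr{\operatorname{tr}}
\newcommand\diag{\operatorname{diag}}
\newcommand\dist{\operatorname{dist}}
\newcommand\supp{\operatorname{supp}}
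\newcommand\DT{\operatorname{DT}}

\begin{document}

\title{Gaussian Random Matrices with Prescribed Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

An algebraic set of matrices carries a natural Gaussian probability measure,
obtained by putting a Gaussian weight on its surface measure.
McCarthy~\cite{McC} proposed this as a way of choosing random matrices subject
to algebraic relations. He asked~\cite[\S1.3]{McC} whether a nilpotent matrix
chosen in this way converges in $*$--moments to a circular operator.
In this paper we show that it does. More generally, we find the limit when the
eigenvalues are prescribed to be any bounded family having a limiting
distribution. The limit is described by an obstacle problem in the plane.

\begin{defi}\label{def:gauss}
Let $V\subseteq M_n(\C)$ be a complex algebraic set of pure dimension $d$, and
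let $\Hc^{2d}$ be Hausdorff measure for the norm
$\|X\|_F=(\Tr X^*X)^{1/2}$. The {\em Gaussian volume} of $V$ is
\[
Z(V)=\Bigl(\frac n\pi\Bigr)^d\int_Ve^{-n\Tr X^*X}\,d\Hc^{2d}(X).
\]
A {\em Gaussian element} of $V$ is a random matrix whose law is proportional to
the measure $e^{-n\Tr X^*X}\,d\Hc^{2d}(X)$ on $V$.
\end{defi}

\noindent
Up to a scalar normalization, this is the definition in~\cite{McC}.
A Gaussian element of $M_n(\C)$ itself is a Ginibre matrix $G_n$, whose entries
are independent complex Gaussian variables of variance $1/n$.
By Voiculescu's theorem~\cite{Vo}, $G_n$ converges in $*$--moments to a
circular operator. Recall that random matrices $X_n$ converge in $*$--moments
to an element $x$ of a tracial von Neumann algebra $(\mathcal M,\phi)$ if
$\E\tr w(X_n)\to\phi(w(x))$ for every word $w$ in a variable and its adjoint,
where $\tr=\frac1n\Tr$. We speak of almost sure convergence when
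$\tr w(X_n)\to\phi(w(x))$ almost surely. All our almost sure statements hold
for every joint realization of the $X_n$.

\begin{thm}\label{thm:nil}
Let $X_n$ be a Gaussian element of the set of nilpotent $n\times n$ matrices.
\begin{enumerate}
\item $X_n$ converges in $*$--moments to a circular operator, in expectation
and almost surely.
\item $\|X_n\|\to2$ almost surely.
\item For every $n\ge2$ there is a coupling of $X_n$ with $G_n$ such that
$\E(G_n\mid X_n)=X_n$ and $\E\|G_n-X_n\|_F^2=1$.
\end{enumerate}
\end{thm}

For comparison, $\E\|G_n\|_F^2=n$. Part~(iii) is a case of a statement about
arbitrary complex cones, whose proof is short. For other spectra the set of
matrices is no longer a cone, and the limit need not be circular. Given
$\lambda\in\C^n$, put
\[
\Oc_\lambda=\Bigl\{X\in M_n(\C)\Bigm|\det(z-X)=\prod_{i=1}^n(z-\lambda_i)\Bigr\},
\qquad
\mu_\lambda=\frac1n\sum_{i=1}^n\delta_{\lambda_i}.
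\]
Two notions are needed to describe the limit of a Gaussian element of
$\Oc_\lambda$.

The first is due to Dykema and Haagerup~\cite{DH2}. Let $T_n$ be strictly upper
triangular, its entries above the diagonal being independent complex Gaussian
variables of variance $1/n$. Let $\nu$ be a compactly supported probability
measure on $\C$, and let $D_n$ be diagonal with i.i.d.\ entries of law $\nu$,
independent of $T_n$. Then $D_n+T_n$ converges in $*$--moments, and the limit
is called a $\DT(\nu,1)$--{\em operator}. Its Brown measure is $\nu$. It is
circular when $\nu$ is the uniform distribution $\sigma$ on the unit disk.

The second comes from potential theory. Let $m$ be Lebesgue measure on $\C$.
For a probability measure $\nu$ with finite second moment put
\[
L_\nu(z)=\int\log|z-w|\,d\nu(w),\qquad
I(\nu)=\int|z|^2\,d\nu(z)-\int L_\nu\,d\nu-\frac34,
\]
and put $I(\nu)=\infty$ when the second moment is infinite.

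\begin{defi}\label{def:bal}
Let $\mu$ be a compactly supported probability measure on $\C$. Its
{\em partial balayage} is the compactly supported probability measure $\muh$
such that
\[
\muh\le\frac m\pi,\qquad L_\muh\ge L_\mu\ \text{ on }\C,\qquad
\muh=\frac m\pi\ \text{ on the open set }\{L_\muh>L_\mu\}.
\]
\end{defi}

\noindent
The existence of $\muh$ is classical; see~\cite{GS} or~\cite{Gu}. Uniqueness is
contained in Lemma~\ref{lem:min} below. One may picture $\muh$ as the result of
letting the mass of $\mu$ spread until its density nowhere exceeds $1/\pi$.

\begin{thm}\label{thm:main}
For every $n$ let $\lambda^{(n)}\in\C^n$. Suppose that
$\sup_{n,i}|\lambda_i^{(n)}|<\infty$ and that $\mu_{\lambda^{(n)}}$ converges
weakly to $\mu$. Let $X_n$ be a Gaussian element of $\Oc_{\lambda^{(n)}}$.
Then $X_n$ converges in $*$--moments, in expectation and almost surely, to a
$\DT(\muh,1)$--operator. Moreover,
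\begin{equation}\label{eq:vol}
\lim_{n\to\infty}n^{-2}\log Z(\Oc_{\lambda^{(n)}})=-I(\muh).
\end{equation}
\end{thm}

Thus the Brown measure of the limit equals the prescribed distribution $\mu$
exactly when $\mu\le m/\pi$. We will see that the limit is circular exactly
when $L_\mu\le L_\sigma$. For example, if the characteristic polynomial is
$z^n-r^n$, then the limit is circular for $r\le e^{-1/2}$, and it is a circular
free Poisson operator of parameter greater than $1$ for $r>e^{-1/2}$.

We know of no earlier limit theorem for these ensembles. The limits found
in~\cite{McC} concern commuting Hermitian tuples, and we do not address the
questions raised there about commuting non--Hermitian tuples. The closest
results are those of Dykema and Haagerup~\cite{DH1},~\cite{DH2}, which show
that a Ginibre matrix {\em conditioned} on having eigenvalues $\lambda^{(n)}$
converges to a $\DT(\mu,1)$--operator. That is a different measure on
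$\Oc_{\lambda^{(n)}}$; in the nilpotent case it leads to the quasinilpotent
DT--operator, which is not circular. We use from~\cite{DH1} the fact that the
diagonal of a Gaussian triangular matrix can be reordered at will.
Klartag~\cite{Kl} proved a lower bound for the Gaussian measure of tubes around
complex analytic sets. It implies that a Ginibre matrix is typically close to
{\em some} nilpotent matrix, but it does not concern the surface measure. The
addition of a small Ginibre matrix in~\S\ref{sec:limit} is in the spirit of
\'Sniady's regularization~\cite{Sn}.

In~\S\ref{sec:alg}, a Gaussian element of an algebraic set is compared with a
Ginibre matrix, and the case of cones is settled.
In~\S\ref{sec:tri}, we put a Gaussian element of $\Oc_\lambda$ in triangular
form and bound its moments.
In~\S\ref{sec:bal}, we show that $\muh$ solves a minimum problem, and that
sweeping a measure can be imitated by small perturbations of matrices.
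This is used in~\S\ref{sec:vol} to bound the Gaussian volume from below.
In~\S\ref{sec:limit}, that bound is played against the large deviation
principle for Ginibre eigenvalues to prove Theorem~\ref{thm:main}.
In~\S\ref{sec:ex}, we deduce Theorem~\ref{thm:nil} and work out the example
above.

\section{Gaussian elements of algebraic sets}\label{sec:alg}

This section contains two comparisons with the Ginibre ensemble. The first is
exact and applies to cones. The second applies to every algebraic set, at the
price of factors that will be negligible on the scale $e^{n^2}$.

\begin{notation}\rm
We take $n\ge2$. The law of $G_n$ is $\gamma_n$. For $X\in M_n(\C)$, $\|X\|$ is
the operator norm, $\|X\|_p=(\tr|X|^p)^{1/p}$, and $\dist_2$ is the distance
for $\|\cdot\|_2=n^{-1/2}\|\cdot\|_F$. The eigenvalue distribution of $X$ is
$\mu_X$. We write $W$ for the quadratic Wasserstein distance between
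probability measures on $\C$.
\end{notation}

By H\"older's inequality, a word $w$ of length $k$ satisfies
\begin{equation}\label{eq:holder}
|\tr w(A)-\tr w(B)|\le k\,\|A-B\|_2\,\max(\|A\|_{2k},\|B\|_{2k})^{k-1}.
\end{equation}
We will use the standard facts that $\E\|G_n\|\to2$ and that, by Gaussian
concentration,
\begin{equation}\label{eq:Gnorm}
\E e^{t\|G_n\|}\le\exp\bigl(t\,\E\|G_n\|+t^2/4n\bigr)\qquad(t\ge0);
\end{equation}
see~\cite{HT} and~\cite{Le}.

Let $V\subseteq\C^N$ be algebraic of pure dimension $d\ge1$. We need two
classical facts, going back to Lelong; see~\cite[Chapter 3]{Ch}.
\begin{itemize}
\item[(L1)] For all $y\in\C^N$ and $r>0$, the ratio
\[
\Theta(y,r)=\frac{\Hc^{2d}(V\cap B(y,r))}{\pi^dr^{2d}/d!}
\]
is at most $\deg V$. If $y\in V$, it is at least $1$.
\item[(L2)] At a regular point of $V$, let $\Delta_Vf$ be the trace of the real
Hessian of $f$ over the tangent space. Then $\int_V\Delta_Vf\,d\Hc^{2d}=0$ for
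every smooth compactly supported $f$ on $\C^N$.
\end{itemize}
The second follows from the closedness of the current of integration over $V$,
since the integrand is a constant multiple of $dd^cf\wedge(dd^c|x|^2)^{d-1}$.

The next proof is the usual semigroup argument for Stein kernels
(cf.~\cite{LNP}); here the kernel is the projection onto the tangent space.

\begin{prop}\label{prop:cone}
Let $V\subseteq M_n(\C)$ be an algebraic cone of pure dimension $d=n^2-k\ge1$,
and let $X$ be a Gaussian element of $V$. Then $\E f(X)\le\E f(G_n)$ for every
convex function $f:M_n(\C)\to\mathbf R$. There is a coupling such that
\[
\E(G_n\mid X)=X,\qquad \E\|G_n-X\|_F^2=k/n.
\]
\end{prop}

\begin{proof}
Rescale so that the weight is $e^{-|x|^2/2}$, and write $G$ for the rescaled
$G_n$. Let $h$ be smooth, with $h$ and its first two derivatives of polynomial
growth. Since $V$ has polynomial volume growth, a cutoff argument shows
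that~(L2) applies to $he^{-|x|^2/2}$. The vector $x$ is tangent to the cone $V$
at $x$, so we get
\[
\E\bigl[\Delta_Vh(X)-2X\cdot\nabla h(X)+(|X|^2-2d)h(X)\bigr]=0.
\]
The integral $t^{2d}\int_Vh(tx)e^{-t^2|x|^2/2}\,d\Hc^{2d}(x)$ does not depend
on $t>0$. Differentiating at $t=1$ gives
$\E[(|X|^2-2d)h(X)]=\E[X\cdot\nabla h(X)]$. Hence
\begin{equation}\label{eq:stein}
\E[X\cdot\nabla h(X)]=\E[\Delta_Vh(X)].
\end{equation}

Let $f$ be convex and Lipschitz, and put
$f_t(x)=\E f(e^{-t}x+\sqrt{1-e^{-2t}}\,G)$. For $t>0$ this function is smooth
and convex, and $\partial_tf_t=\Delta f_t-x\cdot\nabla f_t$.
By~\eqref{eq:stein},
\[
\frac d{dt}\E f_t(X)=\E\bigl[(\Delta-\Delta_V)f_t(X)\bigr]\ge0,
\]
because $(\Delta-\Delta_V)f_t$ is the trace of a positive semidefinite Hessian
over the normal space. Letting $t\to0$ and $t\to\infty$ yields
$\E f(X)\le\E f(G)$. Every convex function is an increasing limit of convex
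Lipschitz functions, so the first assertion follows.

Strassen's theorem~\cite{St} now provides a coupling with $\E(G\mid X)=X$, and
for this coupling $\E|G-X|^2=\E|G|^2-\E|X|^2$. Taking $h=|x|^2$
in~\eqref{eq:stein} gives $\E|X|^2=2d$, while $\E|G|^2=2n^2$. Undoing the
scaling divides these quantities by $2n$.
\end{proof}

\begin{cor}\label{cor:cone}
For every $n$ let $V_n\subseteq M_n(\C)$ be a nonzero algebraic cone of pure
codimension $k_n$. A Gaussian element of $V_n$ converges in $*$--moments to a
circular operator $y$ with $\phi(y^*y)=1$ if and only if $k_n=o(n^2)$.
\end{cor}

\begin{proof}
Call this element $X_n$. The condition is necessary, since
$\E\tr X_n^*X_n=1-k_n/n^2$. Conversely, Proposition~\ref{prop:cone} gives
$\E\|G_n-X_n\|_2^2=k_n/n^2$ and $\E\|X_n\|^p\le\E\|G_n\|^p$ for $p\ge1$.
Apply~\eqref{eq:holder}, \eqref{eq:Gnorm} and the Cauchy--Schwarz inequality.
\end{proof}

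This already answers McCarthy's question, since the nilpotent matrices form a
cone of codimension $n$. We turn to sets that need not be cones.

\begin{lemma}\label{lem:compare}
Let $V\subseteq M_n(\C)$ be algebraic of pure dimension $d=n^2-k\ge1$.
\begin{enumerate}
\item Let $X$ be a Gaussian element of $V$, independent of $G_n$. For
$0<\theta<1$ and every Borel set $\Ec\subseteq M_n(\C)$,
\[
\P\bigl(\sqrt{1-\theta^2}\,X+\theta G_n\in\Ec\bigr)
\le\frac{\deg V}{\theta^{2k}Z(V)}\,\gamma_n(\Ec).
\]
\item For $b>0$ and $0<\delta<1$,
\[
Z(V)\ge e^{-3(1+b)^2\sqrt\delta\,n^2}\,
\gamma_n\bigl\{Y\bigm|\|Y\|_2\le b,\ \dist_2(Y,V)\le\delta\bigr\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $|\cdot|$ for $\|\cdot\|_F$. For $s>0$ let
\[
\kappa_s(y)=\Bigl(\frac s\pi\Bigr)^d\int_Ve^{-s|x-y|^2}\,d\Hc^{2d}(x)
=\int_0^\infty\Theta\bigl(y,\sqrt{u/s}\,\bigr)\frac{u^de^{-u}}{d!}\,du.
\]
By~(L1), $\kappa_s\le\deg V$ everywhere and $\kappa_s\ge1$ on $V$.
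Put $c=\sqrt{1-\theta^2}$. The identity
\[
|x|^2+\theta^{-2}|y-cx|^2=|y|^2+\theta^{-2}|x-cy|^2
\]
shows that $cX+\theta G_n$ has density
\begin{equation}\label{eq:density}
y\longmapsto Z(V)^{-1}\theta^{-2k}\,\kappa_{n/\theta^2}(cy)
\end{equation}
with respect to $\gamma_n$. This proves~(i).

For~(ii), take $\theta^2=\delta$, $s=n/\delta$ and $\eta=\sqrt\delta$.
Since~\eqref{eq:density} has integral $1$, we have
$Z(V)\ge\int\kappa_s(cy)\,d\gamma_n(y)$. Suppose $\|y\|_2\le b$ and
$\dist_2(y,V)\le\delta$. As $1-c\le\delta$, there is $y_0\in V$ with
$|cy-y_0|^2\le(1+b)^2\delta^2n$. Using
$|x-cy|^2\le(1+\eta)|x-y_0|^2+2\eta^{-1}|cy-y_0|^2$, we find
\[
\kappa_s(cy)\ge e^{-2(1+b)^2\eta n^2}(1+\eta)^{-d}\,\kappa_{s(1+\eta)}(y_0)
\ge e^{-3(1+b)^2\eta n^2}.\qedhere
\]
\end{proof}

\section{An upper triangular form for prescribed eigenvalues}\label{sec:tri}

Estimates on the scale $e^{n^2}$ control only the norm $\|\cdot\|_2$. In order
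to pass to $*$--moments we need bounds for all the norms $\|\cdot\|_p$. In this
section we obtain them from an explicit triangular model.

The set $\Oc_\lambda$ is cut out by $n$ equations of degrees $1,2,\ldots,n$, and
it is a finite union of conjugacy classes. The matrices having a cyclic vector
form one class, of dimension $n^2-n$, and the other classes have smaller
dimension. Therefore $\Oc_\lambda$ has pure dimension $n^2-n$, almost all of
its elements are cyclic, and B\'ezout's theorem gives
\begin{equation}\label{eq:deg}
\deg\Oc_\lambda\le n!\,.
\end{equation}
Let $\mathfrak n_+$ and $\mathfrak n_-$ be the spaces of strictly upper and
strictly lower triangular matrices, and let $D=\diag(\lambda)$. For
$S\in\mathfrak n_+$ define a complex linear map
$\Gamma_S:\mathfrak n_-\to\mathfrak n_+^\perp$ by letting $\Gamma_S(H)$ be the
lower triangular part, diagonal included, of $[H,D+S]$.

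\begin{lemma}\label{lem:model}
A Gaussian element of $\Oc_\lambda$ has the same law as $U(D+S)U^*$, where $U$
is a Haar distributed unitary matrix and $S\in\mathfrak n_+$ is independent of
$U$, with density proportional to
\[
e^{-n\|S\|_F^2}\det(\Gamma_S^*\Gamma_S).
\]
\end{lemma}

\begin{proof}
Consider the manifold of pairs $(F,X)$, where $F$ is a complete flag that is
invariant under $X$ and $X$ acts on $F_i/F_{i-1}$ as $\lambda_i$. It is an
affine bundle over the flag manifold with fiber $D+\mathfrak n_+$. Give it the
unitarily invariant measure $dF\,dS$. The map $(F,X)\mapsto X$ sends it onto
$\Oc_\lambda$. A cyclic $X$ has exactly one preimage, because $F_i$ must be the
kernel of $\prod_{j\le i}(X-\lambda_j)$.

By unitary invariance it suffices to compute the Jacobian at the standard flag
and $X=D+S$. Move the flag by $\exp(H-H^*)$, with $H\in\mathfrak n_-$. The
derivative of our map is then
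\[
(H,S')\longmapsto[H,X]-[H^*,X]+S'\qquad(S'\in\mathfrak n_+).
\]
As $[H^*,X]\in\mathfrak n_+$, its Jacobian is a constant times the real
Jacobian of $\Gamma_S$, which is $\det(\Gamma_S^*\Gamma_S)$. Now use the area
formula and $\|X\|_F^2=\|D\|_F^2+\|S\|_F^2$.
\end{proof}

\begin{prop}\label{prop:moments}
For every $p\in[2,\infty)$ there is a constant $C_p$ with the following
property. If $\max_i|\lambda_i|\le R$ and $X$ is a Gaussian element of
$\Oc_\lambda$, then
\[
\P\bigl(\|X\|_p>R+C_pu\bigr)\le e^{-nu^2/4}\qquad(u\ge6).
\]
\end{prop}

\begin{proof}
Let $S$ be as in Lemma~\ref{lem:model}, and let $Q_k$ be the projection onto the
first $k$ coordinates. Fix $1\le k<n$ and unit vectors $\xi\in Q_k\C^n$ and
$\eta\in(1-Q_k)\C^n$. Write $S=S_0+t\,\xi\eta^*$, where $S_0$ is orthogonal to
$\xi\eta^*$ and $t=\xi^*S\eta$. The map $H\mapsto[H,\xi\eta^*]$ has rank at
most $2n$. Hence every minor of $\Gamma_S$ is a polynomial in $t$ of degree at
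most $2n$. By the Cauchy--Binet formula, the conditional density of $t$ given
$S_0$ has the form
\[
e^{-n|t|^2}\sum_\alpha|q_\alpha(t)|^2,\qquad\deg q_\alpha\le2n.
\]
Averaging over $\arg t$ shows that $n|t|^2$ is a mixture of gamma variables
with shape parameters in $\{1,\ldots,2n+1\}$. Thus
$\E e^{n|t|^2/2}\le2^{2n+1}$.

Let $\xi$ and $\eta$ run over $\frac14$--nets of the two unit spheres. There
need be at most $81^n$ such pairs, and $\|Q_kS(1-Q_k)\|$ is at most twice the
largest of the corresponding numbers $|t|$. Therefore, for $u\ge6$,
\[
\P\Bigl(\max_k\|Q_kS(1-Q_k)\|>2u\Bigr)\le n\,81^n\,2^{2n+1}e^{-nu^2/2}
\le e^{-nu^2/4}.
\]

By Arveson's distance formula~\cite{Ar}, $\max_k\|Q_kS(1-Q_k)\|$ is the distance
in operator norm from $S$ to the lower triangular matrices. Outside the above
event, $S$ is therefore the strictly upper triangular part of a matrix of norm
at most $2u$. By Macaev's theorem~\cite[Chapter III]{GK}, triangular truncation
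is bounded for $\|\cdot\|_p$, uniformly in $n$. Hence $\|S\|_p\le C_pu$.
\end{proof}

\section{Partial balayage and perturbations of diagonal matrices}\label{sec:bal}

We prove two lemmas about the relation $L_\mu\le L_\nu$. The first is a
variational characterization of $\muh$, of a kind familiar from the theory of
obstacle problems.

\begin{lemma}\label{lem:min}
Let $\mu$ and $\muh$ be as in Definition~\ref{def:bal}. If $\nu$ is a
probability measure with finite second moment and $L_\nu\ge L_\mu$, then
$I(\nu)\ge I(\muh)$, with equality only for $\nu=\muh$.
\end{lemma}

\begin{proof}
Note that $I(\muh)<\infty$, so we may assume $I(\nu)<\infty$. Put
$\rho=\nu-\muh$ and $u=L_\nu-L_\muh$. Expanding the double integral in $I(\nu)$,
we get
\begin{equation}\label{eq:expand}
I(\nu)-I(\muh)=\int|z|^2\,d\rho-2\int u\,d\muh
-\iint\log|z-w|\,d\rho(z)\,d\rho(w).
\end{equation}
The last term, with its sign, equals
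$\int_0^\infty\iint e^{-t|z-w|^2}\,d\rho(z)\,d\rho(w)\,\frac{dt}{2t}$, which is
positive unless $\rho=0$.

The set $\omega=\{L_\muh>L_\mu\}$ is contained in $\supp\muh$, so it is bounded,
and $u\ge0$ outside $\omega$. The function
\[
g_r(w)=\frac2\pi\int_{|z|<r}\bigl(\log|z-w|-\log|z|\bigr)\,dm(z)
\]
equals $|w|^2$ for $|w|\le r$ and equals $r^2+2r^2\log(|w|/r)$ for $|w|\ge r$.
In particular $0\le g_r(w)\le|w|^2$. Integrating against $\rho$ and letting
$r\to\infty$ gives $\int|z|^2\,d\rho=\frac2\pi\int u\,dm$. So the first two
terms in~\eqref{eq:expand} add up to $2\int u\,d(\frac m\pi-\muh)$. This is
nonnegative, since $\frac m\pi-\muh$ is a positive measure that vanishes on
$\omega$.
\end{proof}

The second lemma rests on a simple observation. A Jordan block differs in one
entry from a cyclic permutation matrix, and changing that entry spreads a
multiple eigenvalue over a circle. We iterate this step. The duality argument
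at the end is the one used to approximate Jensen measures; compare~\cite{BS}.

\begin{lemma}\label{lem:sweep}
Let $\mu$ and $\nu$ be compactly supported probability measures with
$L_\mu\le L_\nu$. For every $\delta>0$ there are square matrices $A$ and
$\Lambda$ of the same size, with $\Lambda$ diagonal, such that
\begin{equation}\label{eq:sweep}
W(\mu_A,\mu)<\delta,\qquad W(\mu_\Lambda,\nu)<\delta,\qquad
\|A-\Lambda\|_2<\delta.
\end{equation}
\end{lemma}

\begin{proof}
Choose a disk $K=\{|z|\le R\}$ that contains both supports in its interior.
Let $\Sc$ be the set of probability measures $\rho$ on $K$ such that, for every
$\delta>0$, \eqref{eq:sweep} can be achieved with $\rho$ in place of $\nu$ and
with the diagonal entries of $\Lambda$ in $K$. Then $\mu\in\Sc$, and $\Sc$ is
weakly compact. Taking direct sums with suitable multiplicities shows that
$\Sc$ is convex. We must show $\nu\in\Sc$.

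For a real continuous function $f$ on $K$, define
\[
\Phi f(z)=\min_{0\le r\le R-|z|}\frac1{2\pi}\int_0^{2\pi}f(z+re^{i\varphi})\,d\varphi.
\]
Then $\Phi f$ is continuous and $\min_Kf\le\Phi f\le f$.

\begin{claim}\label{claim:sweep}
For every $\rho\in\Sc$ there is $\rho'\in\Sc$ with
$\int f\,d\rho'=\int\Phi f\,d\rho$.
\end{claim}

\noindent
Indeed, fix $\delta>0$ and take $A$ and $\Lambda=\diag(z_1,\ldots,z_\ell)$ as in
the definition of $\rho\in\Sc$. Let $r_j$ be a radius that attains the minimum
at $z_j$, and let $P=\diag(r_1,\ldots,r_\ell)$. Let $J_k$ be the nilpotent
$k\times k$ Jordan block, and let $J_k'$ be the cyclic permutation matrix
obtained by adding a $1$ in its lower left corner. Put
\[
A'=1_k\otimes A+J_k\otimes P,\qquad\Lambda'=1_k\otimes\Lambda+J_k'\otimes P.
\]
The matrix $A'$ is block upper triangular, so $\mu_{A'}=\mu_A$. The matrix
$\Lambda'$ is normal, and its eigenvalues are the points
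$z_j+r_je^{2\pi iq/k}$ of $K$. For large $k$ we have
\[
\|A'-\Lambda'\|_2\le\delta+R/\sqrt k<2\delta,\qquad
\Bigl|\int f\,d\mu_{\Lambda'}-\int\Phi f\,d\mu_\Lambda\Bigr|<\delta.
\]
Conjugating both matrices by one unitary makes $\Lambda'$ diagonal. Any weak
limit point $\rho'$ of $\mu_{\Lambda'}$ as $\delta\to0$ is then as claimed.

The functions $\Phi^jf$ decrease to a bounded, upper semicontinuous function
$h\le f$. By monotone convergence $h$ satisfies the sub--mean value inequality,
so it is subharmonic in the interior of $K$. Applying
Claim~\ref{claim:sweep} repeatedly, starting from $\mu\in\Sc$, gives
\[
\min_{\rho\in\Sc}\int f\,d\rho\le\lim_{j\to\infty}\int\Phi^jf\,d\mu=\int h\,d\mu.
\]

Next we check that $\int h\,d\mu\le\int h\,d\nu$. The function
$v=L_\nu-L_\mu$ is nonnegative, is harmonic outside a closed disk $K'$ lying in
the interior of $K$, and tends to $0$ at infinity. By the minimum principle at
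$\infty$, it vanishes outside $K'$. If $h$ is smooth, it follows that
$\int h\,d(\nu-\mu)=\frac1{2\pi}\int v\,\Delta h\,dm\ge0$. In general,
approximate $h$ from above near $K'$ by its mollifications.

We have shown that $\min_{\rho\in\Sc}\int f\,d\rho\le\int f\,d\nu$ for every real
continuous $f$ on $K$. The Hahn--Banach theorem gives $\nu\in\Sc$.
\end{proof}

\section{A lower bound for the Gaussian volume}\label{sec:vol}

We now combine Lemma~\ref{lem:sweep} with the triangular form of a Ginibre
matrix. The aim is to show that a Ginibre matrix whose eigenvalue distribution
is near $\muh$ is, with probability at least one half, near
$\Oc_{\lambda^{(n)}}$.

The eigenvalues of $G_n$, in random order, have density
\[
p_n(z)=c_n\prod_{i<j}|z_i-z_j|^2\,e^{-n\sum_i|z_i|^2},\qquad
c_n^{-1}=\pi^nn^{-n(n+1)/2}\prod_{k=1}^nk!\,,
\]
and Stirling's formula gives $\log c_n=\frac34n^2+O(n\log n)$. We use the
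following known result.

\begin{thm}[Dyson; Dykema and Haagerup]\label{thm:DDH}
Let $\Ec\subseteq M_n(\C)$ be a Borel set that is invariant under unitary
conjugation. For $z\in\C^n$ put $q_\Ec(z)=\P(\diag(z)+T_n\in\Ec)$. Then
\begin{enumerate}
\item $\gamma_n(\Ec)=\int q_\Ec(z)\,p_n(z)\,dz$;
\item $q_\Ec$ is a symmetric function of $z_1,\ldots,z_n$.
\end{enumerate}
\end{thm}

Part~(i) is Dyson's theorem, as stated in~\cite[Theorem 5.5]{DH1}. Part~(ii) is
what the proof of~\cite[Lemma 3.4]{DH1} establishes: two adjacent diagonal
entries are exchanged by a unitary conjugation that preserves the joint law of
the entries above the diagonal.

For $z,z'\in\C^n$, Birkhoff's theorem gives
\begin{equation}\label{eq:match}
W(\mu_z,\mu_{z'})=\min_{\tau}\|\diag(z_\tau)-\diag(z')\|_2,
\end{equation}
where $z_\tau$ runs over the rearrangements of $z$. By replacing the diagonal in
a Schur form of $B\in M_n(\C)$, we deduce
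\begin{equation}\label{eq:schur}
\dist_2(B,\Oc_\lambda)\le W(\mu_B,\mu_\lambda).
\end{equation}
For the rest of this section and the next, $\lambda^{(n)}$, $\mu$ and $X_n$ are
as in Theorem~\ref{thm:main}. We write $\Oc_n=\Oc_{\lambda^{(n)}}$ and
$Z_n=Z(\Oc_n)$. Note that $W(\mu_{\lambda^{(n)}},\mu)\to0$.

\begin{prop}\label{prop:lower}
$\displaystyle\liminf_{n\to\infty}n^{-2}\log Z_n\ge-I(\muh)$.
\end{prop}

\begin{proof}
Fix $0<\delta<1/7$. Let $A,\Lambda\in M_\ell(\C)$ be given by
Lemma~\ref{lem:sweep} for the pair $\mu,\muh$. Let $A_n\in M_n(\C)$ be the
direct sum of $\lfloor n/\ell\rfloor$ copies of $A$ and a zero block, and define
$\Lambda_n$ in the same way. For large $n$,
\[
W(\mu_{A_n},\mu_{\lambda^{(n)}})<2\delta,\qquad W(\mu_{\Lambda_n},\muh)<2\delta,
\qquad\|A_n-\Lambda_n\|_2<\delta.
\]
Let $T_n^\circ$ be obtained from $T_n$ by replacing the corresponding diagonal
blocks with zero. Then $A_n+T_n^\circ$ is block upper triangular and has the
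same eigenvalues as $A_n$. By~\eqref{eq:schur},
$\dist_2(A_n+T_n^\circ,\Oc_n)<2\delta$. Also
$\E\|T_n-T_n^\circ\|_2^2\le\ell/n$, and $\|T_n\|_2^2\to\frac12$ in probability.
So for large $n$, with probability at least $\frac12$,
\begin{equation}\label{eq:goodT}
\dist_2(\Lambda_n+T_n,\Oc_n)\le4\delta\quad\text{and}\quad\|T_n\|_2\le1.
\end{equation}

Let $b=1+\max\{|z|\mid z\in\supp\muh\}$, and put
\begin{align*}
\Ec_n&=\{Y\in M_n(\C)\mid\|Y\|_2\le b,\ \dist_2(Y,\Oc_n)\le7\delta\},\\
\Omega_n&=\{z\in(\supp\muh)^n\mid W(\mu_z,\muh)<\delta\}.
\end{align*}
By~\eqref{eq:match}, each $z\in\Omega_n$ has a rearrangement with
$\|\diag(z_\tau)-\Lambda_n\|_2<3\delta$. Then~\eqref{eq:goodT} and
Theorem~\ref{thm:DDH}(ii) give $q_{\Ec_n}(z)\ge\frac12$. Hence
$\gamma_n(\Ec_n)\ge\frac12\int_{\Omega_n}p_n(z)\,dz$.

Let $Q=\muh^{\otimes n}$. Its density is at most $1$, and $Q(\Omega_n)\to1$ by
the law of large numbers. Jensen's inequality gives
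\[
\int_{\Omega_n}p_n(z)\,dz\ge\int_{\Omega_n}p_n\,dQ
\ge Q(\Omega_n)\exp\Bigl(\frac1{Q(\Omega_n)}\int_{\Omega_n}\log p_n\,dQ\Bigr).
\]
Now $\int\log p_n\,dQ=-n^2I(\muh)+o(n^2)$. Moreover, the norm of $\log p_n$ in
$L^2(Q)$ is $O(n^2)$, because $\muh$ has bounded density and compact support.
Thus the exponent above is also $-n^2I(\muh)+o(n^2)$. From
Lemma~\ref{lem:compare}(ii) we conclude that
\[
\liminf_{n\to\infty}n^{-2}\log Z_n\ge-I(\muh)-3(1+b)^2\sqrt{7\delta}.
\]
Since $b$ does not depend on $\delta$, the proposition follows.
\end{proof}

\section{Convergence to a DT--operator}\label{sec:limit}

In this section we prove Theorem~\ref{thm:main}. We first perturb $X_n$
slightly and show that the eigenvalue distribution of the perturbed matrix
tends to $\muh$. We then show that, given this, its $*$--moments are those of
the Gaussian triangular model.

Take $G_n$ independent of $X_n$, and put
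\[
Y_n=\sqrt{1-n^{-2}}\,X_n+n^{-1}G_n.
\]
By Proposition~\ref{prop:moments}, \eqref{eq:Gnorm} and the Borel--Cantelli
lemma, almost surely
\begin{equation}\label{eq:bounded}
\sup_n\|X_n\|_p<\infty,\quad\sup_n\|Y_n\|_p<\infty\quad(2\le p<\infty),
\qquad\|X_n-Y_n\|_2\to0.
\end{equation}
Lemma~\ref{lem:compare}(i), \eqref{eq:deg} and Proposition~\ref{prop:lower} show
that, uniformly over Borel sets $\Ec$,
\begin{equation}\label{eq:transfer}
\P(Y_n\in\Ec)\le n!\,n^{2n}Z_n^{-1}\gamma_n(\Ec)
\le e^{n^2(I(\muh)+o(1))}\gamma_n(\Ec).
\end{equation}

We need the large deviation upper bound of Hiai and Petz~\cite[\S5.4]{HP}. It
says that $I$ is nonnegative with weakly compact sublevel sets, and that
\begin{equation}\label{eq:ldp}
\limsup_{n\to\infty}n^{-2}\log\P(\mu_{G_n}\in F)\le-\inf_FI
\end{equation}
for every weakly closed set $F$ of probability measures on $\C$. We metrize the
weak topology by the bounded Lipschitz metric $\beta$, which satisfies
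$\beta\le W$.

The first lemma shows that a Gaussian perturbation is unlikely to lower the
logarithmic potential.

\begin{lemma}\label{lem:det}
For every $\delta>0$ there is $\epsilon>0$ such that, for all $n$, all
invertible $B\in M_n(\C)$ and all real $\theta$,
\[
\P\bigl(|\det(B+\theta G_n)|<e^{-\delta n}|\det B|\bigr)\le e^{-\epsilon n}.
\]
\end{lemma}

\begin{proof}
Let $0<s\le\frac12$. For $0\le r\le1$, the binomial series and Gauss's summation
formula give
\[
\frac1{2\pi}\int_0^{2\pi}|1+re^{i\varphi}|^{-s}\,d\varphi
=\sum_{j\ge0}\binom{-s/2}j^2r^{2j}
\le\frac{\Gamma(1-s)}{\Gamma(1-s/2)^2}\le e^{Cs^2},
\]
where $C$ is an absolute constant. The same bound holds for $r>1$, as one sees
by factoring out $r^{-s}$. Hence $\E|a+g|^{-s}\le e^{Cs^2}|a|^{-s}$ whenever
$a\ne0$ and $g$ is a complex random variable with rotation invariant law.

Let $a_j$ be the determinant of the matrix obtained by adding to $B$ the first
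$j$ rows of $\theta G_n$. Given the earlier rows, $a_j-a_{j-1}$ is a linear
function of the $j$th row of $G_n$, so its conditional law is rotation
invariant. Therefore $\E|a_n|^{-s}\le e^{Cs^2n}|a_0|^{-s}$. By Markov's
inequality the probability in question is at most $e^{(Cs^2-s\delta)n}$. Take
$s$ small.
\end{proof}

\begin{prop}\label{prop:esd}
Almost surely, $W(\mu_{Y_n},\muh)\to0$.
\end{prop}

\begin{proof}
By Weyl's inequality, $\int|z|^4\,d\mu_{Y_n}\le\|Y_n\|_4^4$.
So~\eqref{eq:bounded} shows that almost surely the sequence $(\mu_{Y_n})$ is
relatively compact for $W$. By Lemma~\ref{lem:min}, it is enough to show that
almost surely every limit point $\nu$ satisfies $I(\nu)\le I(\muh)$ and
$L_\nu\ge L_\mu$.

For $j\ge1$, let $F_j$ be the set of measures at $\beta$--distance at least
$1/j$ from $\{I\le I(\muh)\}$. Since $F_j$ is closed and the sublevel sets of
$I$ are compact, $\inf_{F_j}I>I(\muh)$. By~\eqref{eq:transfer}
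and~\eqref{eq:ldp}, the probabilities $\P(\mu_{Y_n}\in F_j)$ are summable in
$n$. This gives the first inequality.

Let $\mu_n'$ be the eigenvalue distribution of $\sqrt{1-n^{-2}}\,X_n$. It is
not random, and $W(\mu_n',\mu)\to0$. Fix $z$ outside the countable set of atoms
of the measures $\mu_n'$. Apply Lemma~\ref{lem:det}, conditionally on $X_n$, to
$B=\sqrt{1-n^{-2}}\,X_n-z$. The Borel--Cantelli lemma shows that almost surely
\begin{equation}\label{eq:potential}
\liminf_{n\to\infty}\bigl(L_{\mu_{Y_n}}(z)-L_{\mu_n'}(z)\bigr)\ge0.
\end{equation}
By Fubini's theorem, almost surely~\eqref{eq:potential} holds for $m$--almost
every $z$.

Convergence of measures for $W$ implies convergence of their potentials in
$L^1_{\rm loc}(\C)$, because $w\mapsto\log|\cdot-w|$ is continuous, with
logarithmic growth, as a map into $L^1$ of any disk. Given a limit point $\nu$,
pass to a subsequence along which $L_{\mu_{Y_n}}\to L_\nu$ and
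$L_{\mu_n'}\to L_\mu$ almost everywhere. Then~\eqref{eq:potential} gives
$L_\nu\ge L_\mu$ almost everywhere. Both functions are subharmonic, so the
inequality holds everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\eta>0$ let $I_\eta=\inf\{I(\nu)\mid\beta(\nu,\muh)\le\eta\}$. By lower
semicontinuity, $I_\eta\to I(\muh)$ as $\eta\to0$.

We begin with~\eqref{eq:vol}. By Proposition~\ref{prop:esd},
$\P(\beta(\mu_{Y_n},\muh)\le\eta)\to1$. The first inequality
in~\eqref{eq:transfer}, together with~\eqref{eq:ldp}, then gives
$\limsup n^{-2}\log Z_n\le-I_\eta$. Let $\eta\to0$ and use
Proposition~\ref{prop:lower}.

Now let $x$ be a $\DT(\muh,1)$--operator, and fix a word $w$ and
$\varepsilon>0$. Choose non--random diagonal matrices $D_n$, with diagonal
entries in $\supp\muh$, such that $\mu_{D_n}\to\muh$. When the entries of $D_n$
are put in random order, the joint moments of any fixed number of them converge
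to those of independent variables of law $\muh$. By~\cite[Theorem 3.6]{DH1},
this implies
\[
\E\tr w(D_n+T_n)\to\phi(w(x)).
\]
We may realize $T_n$ as the strictly upper triangular part of $G_n$, so that
$T_n=\E(G_n\mid T_n)$. Hence~\eqref{eq:Gnorm} controls $\|T_n\|$ as well, and
the Gaussian Poincar\'e inequality shows that $\tr w(D_n+T_n)$ has variance
$O(n^{-2})$. Consequently there is a constant $C_0$ such that the sets
\[
\Ac_n=\{B\in M_n(\C)\mid\|B\|\le C_0,\ |\tr w(B)-\phi(w(x))|\le\varepsilon\}
\]
satisfy $\P(D_n+T_n\in\Ac_n)\ge\frac12$ for large $n$. These sets are invariant
under unitary conjugation.

The function $T\mapsto\dist_2(D_n+T,\Ac_n)$ is $n^{-1/2}$--Lipschitz for
$\|\cdot\|_F$, and $0$ is a median of its value at $T_n$. The real coordinates
of $T_n$ have variance $1/2n$. So Gaussian concentration~\cite{Le} gives, for
every $\delta>0$ and all large $n$,
\begin{equation}\label{eq:conc}
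\P\bigl(\dist_2(D_n+T_n,\Ac_n)>\delta\bigr)\le e^{-\delta^2n^2}.
\end{equation}

Fix $\delta>0$, and choose $0<\eta<\delta$ with $I_\eta\ge I(\muh)-\delta^2/2$.
Let
\[
\Ec_n=\{Y\in M_n(\C)\mid W(\mu_Y,\muh)\le\eta,\ \dist_2(Y,\Ac_n)>3\delta\}.
\]
If $W(\mu_z,\muh)>\eta$, then $q_{\Ec_n}(z)=0$. Otherwise, for large $n$,
\eqref{eq:match} provides a rearrangement of $z$ with
$\|\diag(z_\tau)-D_n\|_2\le2\delta$. In that case Theorem~\ref{thm:DDH}(ii)
and~\eqref{eq:conc} give $q_{\Ec_n}(z)\le e^{-\delta^2n^2}$. By
Theorem~\ref{thm:DDH}(i) and~\eqref{eq:ldp},
\[
\gamma_n(\Ec_n)\le e^{-\delta^2n^2}\,\P\bigl(\beta(\mu_{G_n},\muh)\le\eta\bigr)
\le e^{-n^2(I(\muh)+\delta^2/2-o(1))}.
\]
Now~\eqref{eq:transfer} shows that $\sum_n\P(Y_n\in\Ec_n)<\infty$. In view of
Proposition~\ref{prop:esd}, almost surely $\dist_2(Y_n,\Ac_n)\le3\delta$ for all
large $n$.

As $\delta$ was arbitrary, \eqref{eq:bounded} yields
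$\dist_2(X_n,\Ac_n)\to0$ almost surely. By~\eqref{eq:holder}
and~\eqref{eq:bounded},
\[
\limsup_{n\to\infty}|\tr w(X_n)-\phi(w(x))|\le\varepsilon
\qquad\text{almost surely.}
\]
This proves almost sure convergence. Proposition~\ref{prop:moments} shows that
the variables $\tr w(X_n)$ are bounded in $L^2$, so their expectations converge
too.
\end{proof}

\section{Circular and circular free Poisson limits}\label{sec:ex}

It remains to compute $\muh$ in the cases mentioned in the introduction. The
uniform distribution $\sigma$ on the unit disk has $I(\sigma)=0$. Its potential
is $L_\sigma(z)=\frac12(|z|^2-1)$ for $|z|\le1$ and $L_\sigma(z)=\log|z|$ for
$|z|\ge1$.

\begin{cor}\label{cor:circ}
In Theorem~\ref{thm:main}, the limit is a circular operator $y$ with
$\phi(y^*y)=1$ if and only if $L_\mu\le L_\sigma$ on $\C$.
\end{cor}

\begin{proof}
If $L_\mu\le L_\sigma$, then $\muh=\sigma$ by Lemma~\ref{lem:min}, since
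$I(\sigma)=0\le I(\muh)$. A $\DT(\sigma,1)$--operator is
circular~\cite[\S3]{DH2}.

Conversely, a $\DT(\muh,1)$--operator $x$ has
$\phi(x^*x)=\int|z|^2\,d\muh+\frac12$. Among probability measures bounded by
$m/\pi$, the second moment is minimized only by $\sigma$, and the minimum is
$\frac12$. So $\phi(x^*x)=1$ forces $\muh=\sigma$, and then
$L_\mu\le L_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nil}]
We have $L_{\delta_0}(z)=\log|z|\le L_\sigma(z)$, so~(i) follows from
Theorem~\ref{thm:main} and Corollary~\ref{cor:circ}. Part~(iii) is
Proposition~\ref{prop:cone} with $k=n$.

The same proposition gives $\E e^{t\|X_n\|}\le\E e^{t\|G_n\|}$ for $t\ge0$.
Taking $t=2n\varepsilon$ in~\eqref{eq:Gnorm}, we get
\[
\P\bigl(\|X_n\|>\E\|G_n\|+\varepsilon\bigr)\le e^{-n\varepsilon^2}.
\]
Thus $\limsup\|X_n\|\le2$ almost surely. A circular operator has norm $2$,
so~(i) gives $\liminf\|X_n\|\ge2$ almost surely.
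\end{proof}

A circular free Poisson operator of parameter $c\ge1$ is a product $uh$, where
$u$ is a Haar unitary that is $*$--free from $h\ge0$, and $h^2$ has the free
Poisson distribution of parameter $c$; see~\cite{DH1}. It is a
$\DT(\sigma_c,1)$--operator, where $\sigma_c$ is the uniform distribution on the
annulus $c-1\le|z|^2\le c$; see~\cite[\S3]{DH2}.

\begin{cor}
Let $r>0$, and let $X_n$ be a Gaussian element of the set of matrices with
characteristic polynomial $z^n-r^n$. If $r\le e^{-1/2}$, then $X_n$ converges in
$*$--moments to a circular operator. If $r>e^{-1/2}$, it converges to a circular
free Poisson operator whose parameter $c>1$ is determined by
\begin{equation}\label{eq:c}
c\log c-(c-1)\log(c-1)=1+2\log r.
\end{equation}
\end{cor}

\begin{proof}
Here $\mu$ is the uniform distribution on the circle $|z|=r$, and
$L_\mu(z)=\max(\log r,\log|z|)$. If $r\le e^{-1/2}$, then $L_\mu\le L_\sigma$
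and Corollary~\ref{cor:circ} applies.

Suppose $r>e^{-1/2}$. The left side of~\eqref{eq:c} increases from $0$ to
$\infty$ as $c$ increases from $1$, so there is a unique solution. The equation
says that $\int\log|z|\,d\sigma_c=\log r$. Hence $L_{\sigma_c}(z)$ equals
$\log r$ for $|z|^2\le c-1$, and it equals $\log|z|$ for $|z|^2\ge c$. Being a
convex function of $\log|z|$, it dominates both $\log r$ and $\log|z|$
everywhere. So $L_{\sigma_c}\ge L_\mu$, with equality off the open annulus, and
on that annulus $\sigma_c=m/\pi$. Therefore $\muh=\sigma_c$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} W.~Arveson, {\em Interpolation problems in nest algebras},
J. Funct. Anal. {\bf20} (1975), 208--233.

\bibitem{BS} S.~Bu and W.~Schachermayer, {\em Approximation of Jensen measures
by image measures under holomorphic functions and applications},
Trans. Amer. Math. Soc. {\bf331} (1992), 585--608.

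\bibitem{Ch} E.~M.~Chirka, {\em Complex Analytic Sets}, Kluwer, 1989.

\bibitem{DH1} K.~Dykema and U.~Haagerup, {\em Invariant subspaces of
Voiculescu's circular operator}, Geom. Funct. Anal. {\bf11} (2001), 693--741;
arXiv:math/0004104.

\bibitem{DH2} K.~Dykema and U.~Haagerup, {\em DT--operators and decomposability
of Voiculescu's circular operator}, J. Funct. Anal. {\bf209} (2004), 332--366;
arXiv:math/0205077.

\bibitem{GK} I.~C.~Gohberg and M.~G.~Kre\u\i n, {\em Theory and Applications of
Volterra Operators in Hilbert Space}, Amer. Math. Soc., 1970.

\bibitem{Gu} B.~Gustafsson, {\em Lectures on balayage}, in: Clifford Algebras
and Potential Theory, University of Joensuu, 2004, 17--63.

\bibitem{GS} B.~Gustafsson and M.~Sakai, {\em Properties of some balayage
operators, with applications to quadrature domains and moving boundary
problems}, Nonlinear Anal. {\bf22} (1994), 1221--1245.

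\bibitem{HT} U.~Haagerup and S.~Thorbj\o rnsen, {\em Random matrices with
complex Gaussian entries}, Expo. Math. {\bf21} (2003), 293--337.

\bibitem{HP} F.~Hiai and D.~Petz, {\em The Semicircle Law, Free Random Variables
and Entropy}, Amer. Math. Soc., 2000.

\bibitem{Kl} B.~Klartag, {\em Eldan's stochastic localization and tubular
neighborhoods of complex--analytic sets}, J. Geom. Anal. {\bf28} (2018),
2008--2027; arXiv:1702.02315.

\bibitem{Le} M.~Ledoux, {\em The Concentration of Measure Phenomenon},
Amer. Math. Soc., 2001.

\bibitem{LNP} M.~Ledoux, I.~Nourdin and G.~Peccati, {\em Stein's method,
logarithmic Sobolev and transport inequalities}, Geom. Funct. Anal. {\bf25}
(2015), 256--306.

\bibitem{McC} J.~E.~McCarthy, {\em Random commuting matrices},
arXiv:2305.20029.

\bibitem{Sn} P.~\'Sniady, {\em Random regularization of Brown spectral measure},
J. Funct. Anal. {\bf193} (2002), 291--313.

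\bibitem{St} V.~Strassen, {\em The existence of probability measures with given
marginals}, Ann. Math. Statist. {\bf36} (1965), 423--439.

\bibitem{Vo} D.~Voiculescu, {\em Limit laws for random matrices and free
products}, Invent. Math. {\bf104} (1991), 201--220.

\end{thebibliography}

\end{document}
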